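# Syzygies of deformed parking function ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postnikov and Shapiro conjectured that a deformation of a monotone monomial ideal has the same graded Betti numbers as the monomial ideal whenever the two quotients have the same dimension. We show that this fails for the $G$-parking function ideals that motivated the conjecture. For a graph on four vertices, we give a deformation with the same Hilbert series whose quotient is not level. We also show that the conjecture cannot be weakened to an inequality. In three variables, there are monotone ideals with Betti numbers $1,7,12,6$ whose deformations have the same Hilbert series and arbitrarily many syzygies. For the minimal generators, the inequality does hold in every degree.

## 1. Introduction

Let $G$ be a connected graph on $\{0,1,\dots,n\}$, with multiple edges allowed, and let $S=\mathbb K[x_1,\dots,x_n]$, where $\mathbb K$ has characteristic zero. For $i\in A\subseteq[n]$, let $d_A(i)$ be the number of edges that join $i$ to a vertex outside $A$. Set

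$$
\begin{aligned}
\mathcal I_G&:=\Big(\prod_{i\in A}x_i^{d_A(i)}:\ \emptyset\ne A\subseteq[n]\Big),\\
\mathcal J_G&:=\Big(\big(\textstyle\sum_{i\in A}x_i\big)^{\sum_{i\in A}d_A(i)}:\ \emptyset\ne A\subseteq[n]\Big).
\end{aligned}
$$

The first is the *$G$-parking function ideal* and the second is the *power ideal* of $G$.

**Theorem 1.1** ([12]). *The algebras $S/\mathcal I_G$ and $S/\mathcal J_G$ have the same Hilbert series. Their dimension is the number of spanning trees of $G$.*

To prove this, Postnikov and Shapiro introduced *monotone monomial ideals* and their *deformations* (Definition 3.1). The ideal $\mathcal I_G$ is monotone and $\mathcal J_G$ is one of its deformations. As with initial ideals, the standard monomials span the quotient by every deformation. They predicted that this relationship extends to free resolutions.

**Conjecture 1.2** ([12, Conjecture 6.10]). *If $\mathcal J$ is a deformation of a monotone monomial ideal $\mathcal I$ and $\dim S/\mathcal J=\dim S/\mathcal I<\infty$, then $\mathcal I$ and $\mathcal J$ have the same graded Betti numbers.*

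The monomial side is well understood: minimal free resolutions of $\mathcal I_G$ are known for all graphs [7, 10, 11]. Hilbert series of power ideals are the subject of zonotopal algebra [1, 5, 8]. Shan [15] proved that $\mathcal I_G$ and $\mathcal J_G$ have the same Betti numbers for a two-parameter family of complete graphs on four vertices with multiple edges.

Schenck [14] computed the Hilbert series of two families of power ideals in three variables, and he reports that a member of the second family contradicts a conjecture of [12]. We therefore claim no priority for the bare statement that Conjecture 1.2 fails for some monotone ideal. In fact, terms of equal degree in the monomial resolution can easily cancel under deformation (Example 6.1). Such cancellation leaves two questions open.

- Does Conjecture 1.2 hold for the ideals $\mathcal I_G$?
- Do the Betti numbers of $\mathcal I$ at least bound those of $\mathcal J$, as they would if $\mathcal I$ were an initial ideal of $\mathcal J$?

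To our knowledge, neither has been answered. We show that both answers are negative. In our examples the deformation creates new syzygies, and there is no bound on their number even in three variables. Each of the two constructions changes a single generator of $\mathcal I$. The new generator is not a power of a linear form, so our results do not decide whether the particular deformation $\mathcal J_G$ has the Betti numbers of $\mathcal I_G$.

Several classical ideas enter the proofs. Gorenstein ideals of codimension three with the same Hilbert function can have different numbers of generators [4, 6]. Such ideals can be obtained from finite sets of points [2, 9], and linkage turns their generators into socle elements. The main work is to realize the linked ideal as a deformation. This requires a Toeplitz operator to be invertible in every degree, which we arrange by solving a trigonometric moment problem.

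**Organization of the article.** Section 2 fixes notation and recalls inverse systems. In Section 3, we state the Main Theorem, give a criterion for deformations, and prove the inequality for generators. Section 4 treats the parking function ideal and Section 5 constructs the unbounded family. Section 6 contains further examples.

## 2. Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$ and $S_A=\mathbb K[x_i:i\in A]$ for $A\subseteq[n]$. The degree $k$ part of a graded space $M$ is $M_k$. For $s\in\mathbb Z^n$, the Laurent monomial with exponent vector $s$ is $\mathbf x^s$. In three variables, we write $x,y,z$ for $x_1,x_2,x_3$.

**Betti numbers.** For a homogeneous ideal $\mathcal J$, let

$$\beta_{i,j}(S/\mathcal J):=\dim\operatorname{Tor}_i^S(S/\mathcal J,\mathbb K)_j,\qquad \beta_i:=\sum_j\beta_{i,j}.$$

These numbers satisfy

$$(1-t)^n\operatorname{Hilb}(S/\mathcal J,t)=\sum_{i,j}(-1)^i\beta_{i,j}t^j.\tag{2.1}$$

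Suppose that $S/\mathcal J$ is finite-dimensional, with top degree $r$. Then $\beta_{i,j}=0$ for $j>i+r$, and $\beta_{n,j+n}$ is the dimension of the socle in degree $j$. The algebra is *level* if its socle lies in a single degree.

**Inverse systems.** Let $n=3$. The ring $S$ acts on $\mathbb K[X,Y,Z]$ by *contraction*: $\mathbf x^u\circ\mathbf X^v$ equals $\mathbf X^{v-u}$ if $u\le v$ componentwise, and is zero otherwise. If $M$ is a finite-dimensional graded submodule, then $(\operatorname{Ann}M)_k$ is the orthogonal complement of $M_k$. Hence $M$ and $S/\operatorname{Ann}M$ have the same Hilbert series. For a form $F$ of degree $\sigma$, the Hilbert function of $S/\operatorname{Ann}F$ is symmetric under $k\mapsto\sigma-k$. See [9] for these facts.

We use linkage in the following form.

**Lemma 2.1.** *Let $\mathcal J$ be a homogeneous ideal containing $\mathfrak c=(x^a,y^a,z^a)$. Put $M=\mathcal J\circ(XYZ)^{a-1}$ and $\mathfrak b=\operatorname{Ann}M$. Then the Hilbert series of $S/\mathcal J$ is determined by $a$ and the Hilbert series of $\mathfrak b$. Moreover,*

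$$\beta_{3,3a-k}(S/\mathcal J)=\dim\mathfrak b_k/S_1\mathfrak b_{k-1}\qquad\text{for }k<a.$$

*Proof.* We have $\mathfrak b=\mathfrak c:\mathcal J$. The coefficient of $(xyz)^{a-1}$ in a product defines a perfect pairing on $S/\mathfrak c$, under which $\mathfrak b/\mathfrak c$ is the orthogonal complement of $\mathcal J/\mathfrak c$. Thus $\mathfrak b/\mathfrak c$ is the dual module of $S/\mathcal J$, with degree $k$ corresponding to degree $3a-3-k$. Duality exchanges minimal generators and socle, and $\mathfrak c$ vanishes in degrees below $a$. ∎

## 3. Monotone ideals and their deformations

The first subsection contains the definitions and our results. The second gives a way to recognize deformations, and the third deals with generators.

### 3.1. Definitions and the Main Theorem

**Definition 3.1** ([12, Section 5]). Let $\Sigma$ be a collection of non-empty subsets of $[n]$. A family of monomials $(m_A)_{A\in\Sigma}$ is *monotone* if the following hold.

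- (M1) $m_A\in S_A$.
- (M2) If $A\subseteq B$ and $i\in A$, then $\deg_{x_i}m_A\ge\deg_{x_i}m_B$.
- (M3) For all $A,B\in\Sigma$, there is $C\in\Sigma$ with $C\supseteq A\cup B$ and $m_C\mid\operatorname{lcm}(m_A,m_B)$.

The ideal $\mathcal I=(m_A:A\in\Sigma)$ is then called *monotone*.

For a monomial $m\in S_A$, let $R_m\subseteq S_A$ be the span of the monomials that are not divisible by $m$. A homogeneous $p\in S_A$ with $\deg p=\deg m$ is an *$A$-deformation* of $m$ if

$$S_A=R_m\oplus pS_A.$$

An ideal $\mathcal J=(p_A:A\in\Sigma)$ is a *deformation* of $\mathcal I$ if each $p_A$ is an $A$-deformation of $m_A$.

Every monomial is a deformation of itself. If $\Sigma$ consists of all non-empty subsets, then (M3) follows from (M1) and (M2) with $C=A\cup B$.

**Theorem 3.2** (Main Theorem).

1. *Let $G$ be the graph on $\{0,1,2,3\}$ with two copies of each of the edges $01,02,03,13,23$. Then $\mathcal I_G$ has a deformation $\mathcal J$ with the same Hilbert series such that the non-zero Betti numbers in positive homological degree are as follows.*

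   | | $\beta_{1,4}$ | $\beta_{1,6}$ | $\beta_{2,8}$ | $\beta_{2,9}$ | $\beta_{3,9}$ | $\beta_{3,10}$ |
   |---|---|---|---|---|---|---|
   | $S/\mathcal I_G$ | 2 | 4 | 9 | 0 | 0 | 4 |
   | $S/\mathcal J$ | 2 | 4 | 9 | 2 | 2 | 4 |

2. *Let $S=\mathbb C[x,y,z]$ and $d\ge3$. There are a monotone ideal $\mathcal I$ of finite colength and a deformation $\mathcal J$ with the same Hilbert series such that $S/\mathcal I$ has total Betti numbers $1,7,12,6$, while*
$$\beta_2(S/\mathcal J)\ge\beta_3(S/\mathcal J)\ge d-2.$$

3. *Let $n$ be arbitrary, and let $\mathcal J$ be a deformation of a monotone ideal $\mathcal I$ with the same Hilbert series. Then $\beta_{1,j}(S/\mathcal J)\le\beta_{1,j}(S/\mathcal I)$ for all $j$. If $n=2$, the same inequality holds for $\beta_{2,j}$.*

By part (3), the increase in parts (1) and (2) occurs in the smallest possible homological degree and with the smallest possible number of variables.

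### 3.2. Basic results

**Theorem 3.3** ([12, Section 5]). *If $\mathcal J$ is a deformation of a monotone ideal $\mathcal I$, then the monomials outside $\mathcal I$ span $S/\mathcal J$.*

Let $\varphi$ be a homogeneous Laurent polynomial of degree zero in the variables of $S_A$. The *Toeplitz operator* $T_\varphi:S_A\to S_A$ multiplies a polynomial by $\varphi$ and then discards every term with a negative exponent. It preserves degrees. The second part of the next lemma is a standard positivity argument for such operators (cf. [3]).

**Lemma 3.4.** *Let $m\in S_A$ be a monomial, let $p\in S_A$ be homogeneous of the same degree, and put $\varphi=p/m$.*

1. *The polynomial $p$ is an $A$-deformation of $m$ if and only if $T_\varphi$ is bijective.*
2. *Let $\mathbb K=\mathbb C$. If $\operatorname{Re}\varphi$ is non-negative and not identically zero on the torus $\{|x_i|=1\}$, then $T_\varphi$ is bijective.*

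*Proof.* The projection $S_A\to mS_A$ with kernel $R_m$ sends $pg$ to $mT_\varphi(g)$. This proves (1).

Monomials are orthonormal for the Haar probability measure on the torus. So for $g\ne0$,

$$\operatorname{Re}\langle T_\varphi g,g\rangle=\int(\operatorname{Re}\varphi)\,|g|^2>0.$$

Hence $T_\varphi$ is injective, and therefore bijective in each degree. ∎

### 3.3. Generators

*Proof of Theorem 3.2(3).* Let $\Sigma'$ consist of those $B\in\Sigma$ for which there is no $C\in\Sigma$ with $C\supsetneq B$ and $m_C\mid m_B$. Every $m_B$ is divisible by some $m_C$ with $B\subseteq C\in\Sigma'$. So the family indexed by $\Sigma'$ is monotone and generates $\mathcal I$.

Suppose that $A,B\in\Sigma'$ are distinct and $m_A\mid m_B$. By (M3), some $m_C$ with $C\supseteq A\cup B$ divides $m_B$. This forces $C=B$, so $A\subsetneq B$. By (M2), $m_B=m_Au$ for a monomial $u\in S_{B\setminus A}$. We have $u\ne1$, because $A\in\Sigma'$. In particular, the minimal generators of $\mathcal I$ are indexed without repetition by a subset $\Sigma_0\subseteq\Sigma'$.

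For each $B\in\Sigma'\setminus\Sigma_0$, choose such a factorization with $A\in\Sigma_0$. The operator $T_{p_Au/m_B}$ on $S_B=S_A\otimes S_{B\setminus A}$ is $T_{p_A/m_A}\otimes\mathrm{id}$. By Lemma 3.4, $p_Au$ is a $B$-deformation of $m_B$. Hence

$$\mathcal J_0:=(p_A:A\in\Sigma_0)\subseteq\mathcal J$$

is itself a deformation of $\mathcal I$. Theorem 3.3 gives

$$\dim(S/\mathcal J_0)_k\le\dim(S/\mathcal I)_k=\dim(S/\mathcal J)_k$$

for all $k$. Thus $\mathcal J_0=\mathcal J$, which proves the inequality for $\beta_{1,j}$. For $n=2$, the inequality for $\beta_{2,j}$ now follows from (2.1). ∎

## 4. A deformation of a parking function ideal

In this section, $G$ is the graph of Theorem 3.2(1). Put

$$\mathfrak q=(x^4,\ y^4,\ z^6,\ x^2z^4,\ y^2z^4),\qquad m=x^2y^2z^2.$$

The monomials attached to the proper subsets of $[3]$ generate $\mathfrak q$, and $m_{[3]}=m$. So $\mathcal I_G=\mathfrak q+(m)$. We define $\mathcal J:=\mathfrak q+(p)$, where

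$$p=x^2y^2z^2+x^3y^3+x^3z^3+y^3z^3-x^4yz-xy^4z-xyz^4.$$

*Proof of Theorem 3.2(1).* There are three steps.

*(i) $\mathcal J$ is a deformation.* Let $r=xy/z^2+xz/y^2+yz/x^2$. On the torus, $\varphi=p/m$ equals $1+r-\bar r$, so $\operatorname{Re}\varphi=1$. By Lemma 3.4, $T_\varphi$ is bijective over $\mathbb C$. Its matrices have integer entries, so it is bijective over $\mathbb K$.

*(ii) The Hilbert series agree.* For $f\in\{m,p\}$, there is an exact sequence

$$0\to \big(S/(\mathfrak q:f)\big)(-6)\xrightarrow{\ \cdot f\ }S/\mathfrak q\to S/(\mathfrak q+(f))\to0.\tag{4.1}$$

Clearly $\mathfrak q:m=(x^2,y^2,z^2)$. Put $\mathfrak a=\mathfrak q:p$. Modulo $\mathfrak q$, we have

$$
\begin{aligned}
xp&\equiv x^3y^2z^2+xy^3z^3, & x^2p&\equiv yz\,p\equiv x^2y^3z^3,\\
yp&\equiv x^2y^3z^2+x^3yz^3, & y^2p&\equiv xz\,p\equiv x^3y^2z^3,\\
zp&\equiv x^2y^2z^3+x^3y^3z-xyz^5, & z^2p&\equiv xy\,p\equiv x^3y^3z^2.
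\end{aligned}
$$

It follows that $S_3p$ is spanned by $x^3y^3z^3$ modulo $\mathfrak q$, and that $S_4p\subseteq\mathfrak q$. Thus $S/\mathfrak a$ has Hilbert function $1,3,3,1$, as does $S/(x^2,y^2,z^2)$. By (4.1), $\mathcal J$ and $\mathcal I_G$ have the same Hilbert series.

The ideal $\mathcal I_G$ arises from $(x^2,y^2,z^3,xz^2,yz^2,xyz)$ by squaring the variables. The quotient by the latter has Hilbert function $1,3,4$. So the common Hilbert series is $(1+t)^3(1+3t^2+4t^4)$, and (2.1) becomes

$$\sum_{i,j}(-1)^i\beta_{i,j}t^j=1-2t^4-4t^6+9t^8-4t^{10}.\tag{4.2}$$

*(iii) The Betti numbers.* All exponents in the generators of $\mathfrak q$ are even, and the least common multiple of any two generators has degree at least $8$. By the Taylor resolution, $\operatorname{Tor}(S/\mathfrak q,\mathbb K)$ lies in even degrees and $\beta_{2,j}(S/\mathfrak q)=0$ for $j<8$. Neither colon ideal contains a linear form. The long exact sequence of (4.1) therefore gives

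$$\beta_{2,j}\big(S/(\mathfrak q+(f))\big)=0\quad(j<8),\qquad \beta_{2,9}\big(S/(\mathfrak q+(f))\big)=\beta_{1,3}\big(S/(\mathfrak q:f)\big).$$

Both quotients have top degree $7$. Hence $\beta_{1,j}$, $\beta_{2,j}$ and $\beta_{3,j}$ can be non-zero only for $j\in\{4,6\}$, $j\in\{8,9\}$ and $j\in\{9,10\}$, respectively. Equation (4.2) determines all entries outside degree $9$, and it shows that $\beta_{3,9}=\beta_{2,9}$.

It remains to count the cubic minimal generators of the colon ideals. The ideal $(x^2,y^2,z^2)$ has none. By (ii),

$$\mathfrak a_2=\operatorname{span}\{x^2-yz,\ y^2-xz,\ z^2-xy\}.$$

The linear multiples of these binomials identify the cubic monomials in exactly three classes:

$$\{x^3,y^3,z^3,xyz\},\qquad\{x^2y,y^2z,z^2x\},\qquad\{x^2z,y^2x,z^2y\}.$$

So $\dim S_1\mathfrak a_2=7$, whereas $\dim\mathfrak a_3=9$. Thus $\mathfrak a$ has two cubic minimal generators. ∎

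## 5. Unbounded Betti numbers

We now prove Theorem 3.2(2). Throughout this section, $S=\mathbb C[x,y,z]$ and $d\ge3$. We first choose a finite subset of a torus and build a deformation from its moments. Then we compute the Hilbert series and bound the socle from below.

### 5.1. Points on a torus

Let $\mathbb T=\{(x,y,1):|x|=|y|=1\}$. Fix distinct complex numbers $\omega_1,\dots,\omega_d$ of modulus one, and put $\ell_i=x-\omega_iy$. For $1\le c\le d$, define

$$W_c:=\bigcup_{i=1}^c\{(\omega_i\zeta,\zeta,1):\zeta^{2i-1}=1\},\qquad W:=W_d.$$

The set $W_c$ has $c^2$ points, and exactly $2i-1$ of them lie on the line $\ell_i=0$, for each $i\le c$. Viewed in $\mathbb P^2$, it is a $k$-configuration in the sense of [13]. Its homogeneous ideal is denoted $I(W_c)$.

**Lemma 5.1.** *Let $f$ be a Laurent polynomial in $x,y$ whose exponents lie in $[-(c-1),c-1]^2$. If $f$ is real and non-negative on $\mathbb T$ and vanishes on $W_c$, then $f=0$.*

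*Proof.* We use induction on $c$. The case $c=1$ is clear.

On the circle $x=\omega_cy$, the function $f$ is a trigonometric polynomial of degree at most $2c-2$. It has $2c-1$ zeros there, and each is at least double because $f\ge0$. Since $4c-2>4c-4$, it vanishes on the whole circle. These points are minima of $f$ on $\mathbb T$, so the first derivatives of $f$ vanish there too.

Using $x/y$ and $y$ as coordinates, we see that $(x/y-\omega_c)^2$ divides $f$. Hence

$$f=\big(2-\bar\omega_c\,x/y-\omega_c\,y/x\big)\,g$$

for a Laurent polynomial $g$. The first factor equals $|\ell_c|^2$ on $\mathbb T$. So $g$ vanishes on $W_{c-1}$, and it is non-negative by continuity. The highest and lowest exponents of each variable add under multiplication, so the exponents of $g$ lie in $[-(c-2),c-2]^2$. By induction, $g=0$. ∎

**Corollary 5.2.** *A polynomial $g(x,y)$ of degree less than $c$ in each variable that vanishes on $W_c$ is zero. In particular, $W_c$ imposes $c^2$ independent conditions on forms of each degree $k\ge2c-2$.*

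*Proof.* Apply Lemma 5.1 to $|g|^2$. Such polynomials form a space of dimension $c^2$, and their total degree is at most $2c-2$. ∎

**Lemma 5.3.** *Let $d\le k\le2d-2$ and $c=k-d+1$. Then*

$$I(W)_k=\ell_{c+1}\cdots\ell_d\cdot I(W_c)_{2c-1}.$$

*This space has dimension $c^2+c$, and not all of its elements are divisible by $\ell_c$.*

*Proof.* Let $g\in I(W)_k$ and $c<i\le d$. Suppose that $g$ has already been divided by $\ell_{i+1}\cdots\ell_d$. The quotient vanishes on $W_i$ and has degree $c+i-1<2i-1$, so it is divisible by $\ell_i$. Descending induction gives one inclusion, and the other is clear.

By Corollary 5.2, the dimension is $\binom{2c+1}{2}-c^2=c^2+c$. Set $W_0=\emptyset$. The multiples of $\ell_c$ form the subspace $\ell_c\cdots\ell_d\cdot I(W_{c-1})_{2c-2}$, whose dimension is

$$\binom{2c}{2}-(c-1)^2=c^2+c-1.\qquad∎$$

### 5.2. The deformation

Let $\gamma=(d-1,d-1,2d-2)$, and put

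$$\Lambda=\{s\in\mathbb Z^3:s_1+s_2+s_3=0\},\qquad \Delta=\{s\in\Lambda:s\le\gamma\},\qquad H=\Delta\cap(-\Delta).$$

The set $\Delta$ is finite, and $H=\{s\in\Lambda:|s_1|,|s_2|\le d-1\}$. We identify trigonometric polynomials on $\mathbb T$ with Laurent polynomials $\sum_{s\in\Lambda}\varphi_s\mathbf x^s$. The *moments* of $W$ are $\mu_s:=\sum_{w\in W}w^{-s}$.

**Proposition 5.4.** *There is a Laurent polynomial $\varphi=\sum_{s\in\Lambda}\varphi_s\mathbf x^s$ such that $\varphi_s=\mu_s$ for all $s\in\Delta$, and such that $\operatorname{Re}\varphi$ is non-negative and not identically zero on $\mathbb T$.*

*Proof.* Let $E$ be the real vector space of real-valued trigonometric polynomials with exponents in $H$. Let $L\in E^*$ be the functional $L(f)=\sum_{w\in W}f(w)$. The functionals $f\mapsto\int_{\mathbb T}f\rho$, where $\rho$ is any non-negative trigonometric polynomial, form a convex cone $\mathcal C\subseteq E^*$.

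Suppose that $L\notin\mathcal C$. In finite dimension, a point outside a convex cone can be weakly separated from it. So there is a non-zero $f\in E$ with

$$L(f)\le0\le\int f\rho\qquad\text{for all such }\rho.$$

Letting $\rho$ run through translates of Fejér kernels gives $f\ge0$. Then $L(f)\le0$ forces $f$ to vanish on $W$, which contradicts Lemma 5.1.

Hence there is a trigonometric polynomial $\rho\ge0$ with $\rho_s=\mu_s$ for all $s\in H$. It is non-zero, since $\rho_0=d^2$. Put

$$r=\sum_{s\in\Delta\setminus H}(\mu_s-\rho_s)\mathbf x^s,\qquad\varphi=\rho+r-\bar r,$$

where the bar denotes complex conjugation on $\mathbb T$. If $s\in\Delta\setminus H$, then $-s\notin\Delta$. So $\bar r$ has no exponent in $\Delta$, and $\varphi_s=\mu_s$ on $\Delta$. Finally, $\operatorname{Re}\varphi=\rho$. ∎

Fix such a $\varphi$. For an integer $a>4d$, define

$$m_{\{i\}}=x_i^a,\qquad m_{\{i,j\}}=(x_ix_j)^{a-1},\qquad m_{[3]}=(xyz)^{a-1}\,\mathbf x^{-\gamma}.$$

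These seven monomials form a monotone family, and they minimally generate an ideal $\mathcal I$ of finite colength. Take $a$ so large that $p:=m_{[3]}\varphi$ is a polynomial. Let $\mathcal J$ be generated by $p$ and the first six monomials.

Since $\varphi$ is homogeneous of degree zero, it takes the same values on the full torus as on $\mathbb T$. By Lemma 3.4, $\mathcal J$ is a deformation of $\mathcal I$.

### 5.3. Hilbert series

We apply Lemma 2.1 to $\mathcal I$ and $\mathcal J$. Contracting $(XYZ)^{a-1}$ by the monomials $m_{\{i,j\}}$ gives $X^{a-1}$, $Y^{a-1}$ and $Z^{a-1}$. Contracting by $m_{[3]}$ and by $p$ gives

$$F_0=\mathbf X^\gamma\qquad\text{and}\qquad F=\sum_{s\in\Delta}\mu_s\mathbf X^{\gamma-s}.$$

Both forms have degree $\sigma=4d-4$. By the definition of the moments,

$$g\circ F=\sum_{w\in W}w^{-\gamma}g(w)\qquad\text{for }g\in S_\sigma.\tag{5.1}$$

In particular, $I(W)\subseteq\operatorname{Ann}F$. Let $\mathcal B$ be the span of the monomials that divide $\mathbf x^\gamma$.

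**Lemma 5.5.** *We have $S=\mathcal B\oplus\operatorname{Ann}F$. Moreover, $(\operatorname{Ann}F)_k=I(W)_k$ for $k\le2d-2$.*

*Proof.* Let $g=\sum g_u\mathbf x^u\in\mathcal B_k$ be non-zero, and put $g^*=\sum\bar g_u\mathbf x^{\gamma-u}$. By (5.1) and Corollary 5.2,

$$(gg^*)\circ F=\sum_{w\in W}|g(w)|^2>0.$$

Hence $\mathcal B\cap\operatorname{Ann}F=0$.

For $k<d$, we have $\mathcal B_k=S_k$, and both claims follow. For $d\le k\le2d-2$ and $c=k-d+1$, the monomials of degree $k$ outside $\mathcal B$ are the multiples of $x^d$ or of $y^d$. There are $2\binom{c+1}{2}=c^2+c$ of them. This equals $\dim I(W)_k$ by Lemma 5.3, so both claims hold in these degrees too.

The Hilbert functions of $\mathcal B$ and $S/\operatorname{Ann}F$ are both symmetric about $\sigma/2=2d-2$. Therefore they agree in all degrees. ∎

Let $\mathfrak b$ and $\mathfrak b^0$ be the ideals that Lemma 2.1 attaches to $\mathcal J$ and $\mathcal I$. Both are zero in degree $0$, and both contain $S_k$ for $k\ge a$. For $1\le k<a$, let $\pi_k:S_k\to\mathbb C^3$ record the coefficients of $x^k,y^k,z^k$. Then

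$$\mathfrak b_k=(\operatorname{Ann}F)_k\cap\ker\pi_k,\qquad\mathfrak b^0_k=(x^d,y^d,z^{2d-1})_k\cap\ker\pi_k.\tag{5.2}$$

**Proposition 5.6.** *The ideals $\mathcal I$ and $\mathcal J$ have the same Hilbert series.*

*Proof.* By Lemma 5.5, an element of $(\operatorname{Ann}F)_k$ is determined by its coefficients at the monomials outside $\mathcal B$, and these coefficients can be chosen freely. For $d\le k\le2d-2$, its coefficient at $z^k$ is zero, because it is divisible by $\ell_d$. So the rank of $\pi_k$ on $(\operatorname{Ann}F)_k$ is

$$0\quad(k<d),\qquad2\quad(d\le k\le2d-2),\qquad3\quad(k\ge2d-1).$$

The space $(x^d,y^d,z^{2d-1})_k$ has the same dimension as $(\operatorname{Ann}F)_k$, and $\pi_k$ has the same rank on it. By (5.2), $\mathfrak b$ and $\mathfrak b^0$ have the same Hilbert series. Now apply Lemma 2.1. ∎

### 5.4. The socle

*Proof of Theorem 3.2(2).* Modulo $(x^a,y^a,z^a)$, the ideal $\mathfrak b^0$ is minimally generated by

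$$x^dy,\quad x^dz,\quad y^dx,\quad y^dz,\quad z^{2d-1}x,\quad z^{2d-1}y.$$

By the duality in Lemma 2.1, $\beta_3(S/\mathcal I)=6$. Since $\beta_1=7$ and $1-\beta_1+\beta_2-\beta_3=0$, we get $\beta_2(S/\mathcal I)=12$.

We claim that $\mathfrak b$ has a minimal generator in every degree $k$ with $d+1\le k\le2d-2$. Put $c=k-d+1$. By Lemmas 5.3 and 5.5, every element of $(\operatorname{Ann}F)_{k-1}$ is divisible by $\ell_c$. The same is then true of every element of $S_1\mathfrak b_{k-1}$.

These lemmas also give an element $g\in(\operatorname{Ann}F)_k$ that is not divisible by $\ell_c$. Since $k-1\ge d$, there is $h\in(\operatorname{Ann}F)_{k-1}$ whose coefficients at $x^{k-1}$ and $y^{k-1}$ equal those of $g$ at $x^k$ and $y^k$. The form

$$g-(x+y)h$$

lies in $(\operatorname{Ann}F)_k$ and contains neither $x^k$ nor $y^k$. It does not contain $z^k$, because it is divisible by $\ell_d$. By (5.2), it lies in $\mathfrak b_k$. It is not divisible by $\ell_c$, so it does not lie in $S_1\mathfrak b_{k-1}$. This proves the claim.

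By Lemma 2.1, the socle of $S/\mathcal J$ is non-zero in at least $d-2$ different degrees. Hence $\beta_3(S/\mathcal J)\ge d-2$, and $\beta_2=\beta_1+\beta_3-1\ge\beta_3$. Together with Proposition 5.6, this completes the proof. ∎

## 6. Examples

The first example shows that the inequality for generators can be strict. The other two carry our constructions to more variables.

**Example 6.1** (Betti numbers can drop). Let $\mathcal I=(x^2,y^3,xy)$ and $\mathcal J=(x^2,y^3,(x+y)^2)$ in $\mathbb C[x,y]$. On the torus, $(x+y)^2/(xy)=|x+y|^2$, so $\mathcal J$ is a deformation by Lemma 3.4. Both quotients have Hilbert function $1,2,1$. The ideal $\mathcal I$ needs three generators, while $\mathcal J=(x^2,(x+y)^2)$ is a complete intersection.

**Example 6.2** (An exponential gap for graphs). Let $G_r$ consist of $r$ copies of the graph in Theorem 3.2(1), glued at the vertex $0$. Each generator $m_A$ of $\mathcal I_{G_r}$ is a product of generators belonging to the copies. Let $p_A$ be the corresponding product of the deformed generators from Section 4. Its Toeplitz operator is a tensor product of bijections, so we obtain a deformation $\mathcal J_r$. The quotients and their minimal resolutions are $r$-fold tensor products. Hence the Hilbert series agree, while

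$$\beta_{3r}(S/\mathcal I_{G_r})=4^r,\qquad\beta_{3r}(S/\mathcal J_r)=6^r.$$

**Example 6.3** (All higher syzygies). Let $n\ge3$, and add $x_4,\dots,x_n$ as generators to both ideals of Section 5. Set $m_\emptyset=p_\emptyset=1$. The products $m_A\prod_{i\in B}x_i$, with $A\subseteq[3]$ and $B\subseteq\{4,\dots,n\}$ not both empty, form a monotone family. The products $p_A\prod_{i\in B}x_i$ are deformations of them. Both resolutions are tensored with a Koszul complex, so the new total Betti numbers are

$$\sum_j\binom{n-3}{i-j}\beta_j.$$

For each $i$ with $2\le i\le n$, this number is independent of $d$ for the monomial ideal and tends to infinity with $d$ for its deformation.
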